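\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We find the decay thresholds for local well-posedness of the kinetic wave equation with kernel $(|k_1||k_2||k_3||k_4|)^{2\beta}$, for nonnegative data and $0\le\beta<\frac54$. Ampatzoglou and L\'eger showed that solutions continuous in a polynomially weighted $L^\infty$ norm may fail to exist once $\beta>\frac14$.

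For solutions that are bounded in $\jb k^{-M}L^\infty$, $M>4\beta+2$, we prove well-posedness if $M>6\beta+1$ and ill-posedness if $M<6\beta+1$. The data may be large, rough and spatially inhomogeneous.

For the weights $e^{-a\jb k^s}$, $0<s\le2$, the full equation is well-posed exactly when $s\le5-4\beta$, and the gain-only equation exactly when $s\ge4\beta-1$.
\end{abstract}

\title{Sharp decay thresholds for quasilinear kinetic wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
When a system of waves is quasilinear, the kernel of its kinetic equation grows at high frequency, and the collision operator loses weights. I. Ampatzoglou and T. L\'eger \cite{AL} measured this effect on a family of Schr\"odinger models indexed by a parameter $\beta\in[0,1]$. They found that the theory of strong solutions in polynomially weighted $L^\infty$ spaces ends at $\beta=\frac14$, with or without the loss term. They also raised the question of exponential weights.

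Their result does not say which spectra can be evolved when $\beta>\frac14$, and this is the question we study. We show that for every $\beta$ in their range there is a window of decay rates in which nonnegative data launch unique solutions, and we locate both ends of this window. The gain-only equation has a different window.

\subsection{The model}
\subsubsection{Definition}
The kinetic equation associated with
$i\partial_tu+\Delta u=|\nabla|^\beta\big(\big||\nabla|^\beta u\big|^2|\nabla|^\beta u\big)$ is
\begin{equation}\label{KWE}
\partial_tf+k\cdot\nabla_xf=\cC[f],\qquad (x,k)\in\T^3\times\R^3 .
\end{equation}
Writing $f_j=f(t,x,k_j)$ and $\omega_j=|k_j|^2$, the collision operator is given by
\begin{gather*}
\cC[f](k_1)=\int\big(f_2f_3f_4+f_1f_3f_4-f_1f_2f_3-f_1f_2f_4\big)\,d\mu_{k_1},\\
d\mu_{k_1}=(\omega_1\omega_2\omega_3\omega_4)^\beta\,\delta(\Sigma)\delta(\Omega)\,dk_2\,dk_3\,dk_4,\\
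\Sigma=k_1+k_2-k_3-k_4,\qquad \Omega=\omega_1+\omega_2-\omega_3-\omega_4 .
\end{gather*}
Solutions independent of $x$ are called homogeneous. The gain-only equation is obtained by deleting the last two monomials. We assume throughout that
\begin{equation}\label{standing}
0\le\beta<\tfrac54,\qquad M>4\beta+2,\qquad\text{and we set }\ w=\jb k^{-M}.
\end{equation}
The condition on $M$ says exactly that $\cC[w]$ is an absolutely convergent integral, as one sees from \eqref{radial} below.

\begin{definition}\label{def}
Let $m(k)$ be a weight. A \emph{solution in $mL^\infty$} on $[0,T]$ is a measurable function with $0\le f\le Am$ for some $A$, such that
\[
f(t,x+tk,k)=f_0(x,k)+\int_0^t\cC[f](t',x+t'k,k)\,dt'\quad\text{a.e., for each }t\in[0,T].
\]
The equation is \emph{locally well-posed in $wL^\infty$} if for every $\rho>0$ there are $A,T>0$ with the following properties. Each datum $0\le f_0\le\rho w$ has exactly one solution in $wL^\infty$ on $[0,T]$. This solution satisfies
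\begin{equation}\label{admissible}
f\le Aw,\qquad \iint|k|^2f(t)\le\iint|k|^2f_0\ \ (\le\infty).
\end{equation}
Finally, $f_0\mapsto f$ is continuous from $wL^\infty$ to $C([0,T];L^1_{\rm loc})$.

For $0<s\le2$ let $\cE_s=\bigcup_{a>0}e^{-a\jb k^s}L^\infty$. The equation is \emph{locally well-posed in $\cE_s$} if each nonnegative $f_0\in\cE_s$ has, for some $T>0$, exactly one solution on $[0,T]$ lying in one of the spaces $e^{-a\jb k^s}L^\infty$. The same terms apply to the gain-only equation.
\end{definition}

\subsubsection{Prior works}
For $\beta=0$, P. Germain, A. Ionescu and M.-B. Tran \cite{GIT} proved local well-posedness when $M>2$, and I. Ampatzoglou \cite{Am} treated small inhomogeneous data with Gaussian decay. The paper \cite{AL} concerns strong solutions, which belong to $C([0,T];wL^\infty)$. It proves well-posedness for $\beta\le\frac14$, $M>6$. For $\beta>\frac14$ it proves ill-posedness when $M>10$, and when $M>6$ for the gain-only equation. X. Zhu \cite{Zhu} obtained the sharp range of $M$ for strong solutions and power-law dispersion. For quadratic dispersion his positive results require $\beta\le\frac14$ and include all $M>4\beta+2$. Beyond $\frac14$, S. Luo and J.-G. Liu \cite{LL} constructed global measure solutions in the homogeneous isotropic case for $\beta\le\frac34$, building on M. Escobedo and J. Vel\'azquez \cite{EV}.

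Closest in method are two works on the homogeneous gravity wave kinetic equation. Y. Pan and B. Wu \cite{PW} proved local existence by splitting the collision operator into a dissipative and a bounded part. Y. Deng, A. Ionescu and F. Pusateri \cite{DIP} used this splitting to prove well-posedness in weighted Sobolev spaces. We borrow the idea of the splitting. We have neither derivatives nor spare weights, however, and the estimates we base on it are different.

\subsection{Results}
\subsubsection{Statement}

\begin{theorem}\label{thm:poly}
Assume \eqref{standing}.
\begin{enumerate}
\item If $M>6\beta+1$, or if $M=6\beta+1$ and $\beta<\frac34$, then \eqref{KWE} is locally well-posed in $\jb k^{-M}L^\infty$.
\item If $M<6\beta+1$, it is not, even for arbitrarily small homogeneous data.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:exp}
Let $0\le\beta<\frac54$ and $0<s\le2$.
\begin{enumerate}
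\item Equation \eqref{KWE} is locally well-posed in $\cE_s$ if and only if $s\le5-4\beta$. If $s>5-4\beta$, no nonzero datum has a homogeneous solution in $\cE_s$.
\item The gain-only equation is locally well-posed in $\cE_s$ if and only if $s\ge4\beta-1$.
\end{enumerate}
\end{theorem}

Both theorems also hold for the homogeneous equation. The precise forms of Theorem \ref{thm:poly}(2) are Theorem \ref{thm:cascade} (nonexistence of isotropic solutions) and Theorem \ref{thm:inflation} (norm inflation). The latter is the only place where the energy inequality in \eqref{admissible} is used as a hypothesis. Within \eqref{standing}, the one case that we leave undecided is the segment $M=6\beta+1$, $\beta\ge\frac34$.

The part of $\cC$ that loses weights generates a symmetric jump process. We bound its flow in weighted $L^\infty$ without any lower bound on the jump rates, so vacuum is allowed. For uniqueness, estimating differences in a weaker $L^\infty$ norm would cost $4\beta-1$ weights and require $M>8\beta+1$. To reach the sharp exponent we couple a weighted Hellinger distance with an $L^2$ energy.

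\begin{remark}
There is no conflict with \cite{AL}. The positive oscillating datum used there has a unique solution by Theorem \ref{thm:poly}. Their argument shows that this solution is discontinuous at $t=0$ in the norm of $\jb k^{-M}L^\infty$. By \eqref{total} below, it is continuous in $\jb k^{-M'}L^\infty$ for each $M'<M$.
\end{remark}

\subsubsection{Physical interpretation}
The next two remarks are heuristic and are not used in the proofs.

\begin{remark}
Seen from frequency $R\gg1$, the waves with $|k|\approx1$ form a condensate. Collisions with one wave of the condensate act as three-wave interactions, at rate $R^{6\beta+1-M}$. For $\beta>\frac12$ this rate can be unbounded although the four-wave rate $R^{8\beta+4-2M}$ is not. This is why the threshold lies above the scaling exponent $4\beta+2$.
\end{remark}

\begin{remark}
Collisions with two waves of the condensate occur at rate $R^{4\beta-1}$ and change $\omega$ by $O(1)$. Without the loss term they amplify $f$ by $\exp(ctR^{4\beta-1})$. With it they produce a random walk, which travels a distance $R^2$ in $\omega$ with probability about $\exp(-cR^{5-4\beta}/t)$. The two exponents meet at $\beta=\frac34$, $s=2$.
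\end{remark}

\subsection{Parametrization}
The measure $d\mu=d\mu_{k_1}dk_1$ is invariant under $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$. On $\Sigma=0$ we have $\Omega=2(k_1-k_3)\cdot(k_1-k_4)$, so resonant quadruples are rectangles. If two vertices $k_i,k_j$ are fixed, each of the other two runs over a plane or a sphere, and $\delta(\Omega)$ becomes surface measure divided by $2|k_i-k_j|$.

If $\Phi$ depends only on the $\omega_j$, then (see \cite[Section 3]{AL} and \cite[Appendix A]{ZSKN})
\begin{equation}\label{radial}
\int\Phi\,d\mu_{k_1}=\frac{c_0}{|k_1|}\iint\Phi\,(\omega_1\omega_2\omega_3\omega_4)^\beta\min_{1\le j\le4}\sqrt{\omega_j}\ d\omega_3\,d\omega_4 .
\end{equation}
Here $c_0>0$ is a numerical constant, $\Omega=0$, and all $\omega_j\ge0$. Any two of $\omega_2,\omega_3,\omega_4$ may serve as variables of integration.

\subsection{Outline of the paper}
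Sections \ref{sec:wp} and \ref{sec:ip} contain the two parts of Theorem \ref{thm:poly}. The positive statements of Theorem \ref{thm:exp} are proved in Section \ref{sec:expwp} and the negative ones in Section \ref{sec:expip}.

\subsection{Notations}
We set
\[
\gamma=4\beta-1,\qquad\sigma=5-4\beta=4-\gamma,\qquad q=(2\beta-1)_+,\qquad\alpha=M-(4\beta+2+q).
\]
Thus $\alpha=M-\max(4\beta+2,6\beta+1)$ and $\alpha+q>0$. If $\gamma>0$, then $q<\gamma$. The ball $\{|k|\le R\}$ is denoted by $B_R$, and $\jb k^2=1+|k|^2$. We put $\ell_{ij}=\max(\jb{k_i},\jb{k_j})$ and $\cD=\partial_t+k\cdot\nabla_x$. Unless stated otherwise, implicit constants may depend on the exponents and on the bound $A$ of the solutions at hand.

\section{Well-posedness in polynomially weighted spaces}\label{sec:wp}

\subsection{Preliminary results}
\begin{lemma}\label{lem:dyadic}
Let $i\ne j$ belong to $\{2,3,4\}$, let $R=\jb{k_1}$ and $L\ge1$. Then
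\[
\int_{L\le\ell_{ij}<2L}w_iw_j\,d\mu_{k_1}\lesssim
\begin{cases}L^{-\alpha}(R/L)^\gamma,&L\le R,\\ L^{-\alpha}(R/L)^q,&L\ge R.\end{cases}
\]
\end{lemma}

\begin{proof}
All four frequencies are $O(\max(R,L))$. Let $L'$ be the dyadic size of $\min(\jb{k_i},\jb{k_j})$. By \eqref{radial} the integral is at most a constant times
\[
R^{2\beta-1}L^{2\beta+2-M}\max(R,L)^{2\beta}\sum_{1\le L'\le2L}(L')^{2\beta+2-M}\min(R,L').
\]
Put $\theta=q+1-2\beta\in[0,1]$. We have $\min(R,L')\lesssim\min(R,L)^\theta(L')^{1-\theta}$ and $2\beta+3-M-\theta<0$. Hence the sum is $O(\min(R,L)^\theta)$, which gives both cases.
\end{proof}

We sum over dyadic $L$ and use $\max(\omega_3,\omega_4)\ge\omega_1/2$ to get
\begin{equation}\label{total}
\int w_iw_j\,d\mu_{k_1}\lesssim\jb{k_1}^{\gamma_+},\qquad w_2w_3w_4\lesssim w_1(w_2w_3+w_2w_4).
\end{equation}

For $n\ge3$ let $\mu^n$ be the restriction of $\mu$ to $B_n^4$, and let $\cC^n$ be the corresponding operator. It is a bounded trilinear map on $wL^\infty$. The \emph{truncated equation} $\cD f^n=\cC^n[f^n]$ is therefore solved by contraction, and $f^n$ continues as long as it is bounded. It is nonnegative. Indeed, we may solve with $|f_2f_3f_4|$ in place of $f_2f_3f_4$, and the other monomials contain the factor $f_1$. By the symmetries of $\mu^n$, the energy of $f^n$ is conserved.

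If $\beta\le\frac14$, then \eqref{total} bounds $\cC$ and $\cC^n$ uniformly, and the contraction applies to \eqref{KWE} itself, as in \cite{AL,Zhu}. For $4\beta+2<M'<M$ we have $\cC^n[f]\to\cC[f]$ in $\jb k^{-M'}L^\infty$, so $f^n\to f$ in this space by Gronwall's lemma. Fatou's lemma gives the energy inequality. This proves Theorem \ref{thm:poly}(1) for $\beta\le\frac14$. In the rest of this section $\gamma>0$.

\subsection{Decomposition and trilinear bounds}
Let $\eps=0$, or let $\alpha>0$ and $\eps=\alpha/(\alpha+\gamma)$. For $i\ne j$ define
\[
\cF_{ij}=\big\{\ell_{ij}\le\tfrac14\jb{k_l}^{1-\eps}\text{ for both indices }l\notin\{i,j\}\big\},\qquad\cF=\cF_{23},\qquad\ell=\ell_{23}.
\]
These sets are pairwise disjoint. On the resonant manifold $\cF_{12}$ and $\cF_{34}$ are empty. For $X=X(t,x,k_2,k_3)$ symmetric in $k_2,k_3$, put
\[
\cJ_Xu(k_1)=2\int_\cF X\,[u]\,d\mu_{k_1},\qquad[u]=u_4-u_1 .
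\]
The exchange $(1,2,3,4)\mapsto(4,3,2,1)$ shows that $\int v\,\cJ_Xu\,dk=-\int_\cF X[u][v]\,d\mu$. We have
\begin{gather}
\cC[f]=\cJ_{f_2f_3}f+\cR[f]+f\,\cV[f],\label{split}\\
\cR[f]=\int_{(\cF_{23}\cup\cF_{24})^c}f_2f_3f_4\,d\mu_{k_1},\qquad
\cV[f]=\int f_3f_4\,d\mu_{k_1}-2\int_{\cF^c}f_2f_3\,d\mu_{k_1}.\notag
\end{gather}
The same holds for $\mu^n$, and we keep the same letters in that case. Let $W=\jb k^q$ and $W_*=\max_jW_j$. Let $\lambda_n=1$ if $\alpha>0$ and $\lambda_n=\log n$ if $\alpha=0$.

\begin{lemma}\label{lem:tri}
For distinct $i,j\in\{2,3,4\}$,
\begin{equation}\label{off}
\int_{\cF_{ij}^c}w_iw_j\,d\mu_{k_1}\lesssim\jb{k_1}^{\max(-\alpha,0)} .
\end{equation}
If $\alpha\ge0$, $u\ge0$, and $i,j,l\in\{1,2,3,4\}$ are distinct, then
\begin{equation}\label{tri}
\int_{\cF_{ij}^c}W_*\,u_l\,w_iw_j\,d\mu^n\lesssim\lambda_n\int_{B_n}Wu\,dk .
\end{equation}
\end{lemma}

\begin{proof}
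By symmetry we may take $l=1$. Let $R=\jb{k_1}$. If $\ell_{ij}\le R^{1-\eps}/8$, then $\Omega=0$ forces the bracket of the remaining frequency to exceed $R/2$, so the quadruple lies in $\cF_{ij}$. We thus sum Lemma \ref{lem:dyadic} over $L\gtrsim R^{1-\eps}$, which gives \eqref{off} by the choice of $\eps$. For \eqref{tri} we insert the factor $W_*\lesssim\max(R,L)^q$. The scales $L\le R$ contribute $O(R^q)$. The others contribute $R^q\sum_{L\lesssim n}L^{-\alpha}\lesssim\lambda_nR^q$.
\end{proof}

In particular
\begin{equation}\label{rem}
0\le\cR[f]\lesssim w,\qquad|\cV[f]|\lesssim1\qquad\text{if }\alpha\ge0\text{ and }0\le f\le Aw .
\end{equation}
On $\cF$ we have $|[\omega]|\le\ell^2$ and $\frac12\le\jb{k_4}/R\le2$, where $R=\jb{k_1}$. Hence every radial $b>0$ with $|\partial_\omega\log b|\lesssim\jb k^{-2}$ satisfies
\begin{equation}\label{slow}
|[b]|\lesssim b_1(\ell/R)^2,\qquad|[\log b]|\lesssim(\ell/R)^2\qquad\text{on }\cF .
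\end{equation}
Lemma \ref{lem:dyadic} gives the corresponding moments:
\begin{align}
\int_\cF w_2w_3(\ell/R)^4\,d\mu_{k_1}&\lesssim R^{-\eps\sigma}&&\text{if }\alpha\ge0,\label{mom4}\\
\int_\cF w_2w_3(\ell/R)^2\,d\mu_{k_1}&\lesssim R^{-\alpha}&&\text{if }\alpha+\gamma<2.\label{mom2}
\end{align}

\subsection{The linear flow}
Let $X\ge0$ be bounded, and let $U(t,t')$ be the propagator of $\cD u=\cJ_Xu$ for the measure $\mu^n$. It preserves positivity and $U1=1$. No constant below depends on $n$. The next proof combines the exponential weights of Davies \cite{Da,CKS} with the double Duhamel iteration used by Guo \cite{Guo} for the Boltzmann equation.

\begin{lemma}\label{lem:linear}
Let $\phi=\jb k^s$ with $0<s<2$, and let $a\in\R$, $\eta>0$. Suppose that $X^\sharp=Xe^{(|a|+\eta)|[\phi]|}$ satisfies
\[
X^\sharp\le C_0\ \text{ on }\cF,\qquad\int_\cF X^\sharp[\phi]^2\,d\mu_{k_1}\le C_0\phi_1 .
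\]
Then $U(t,t')e^{-a\phi}\le C_1e^{-(a-\eta)\phi}$ for $0\le t-t'\le T$. Here $C_1$ depends only on $\beta,s,\eta$, while $T>0$ depends also on $a$ and $C_0$.
\end{lemma}

\begin{proof}
Take $t'=0$, $u=U(t,0)e^{-a\phi}$ and $v=e^{a(t)\phi}u$, where $a(t)=a-\eta/3-\lambda t$ and $\lambda T\le\eta/3$. With $y=-a(t)[\phi]$, symmetrization gives
\[
\frac14\frac d{dt}\iint v^4=-\lambda\iint\phi v^4+\int_{\T^3}\int_\cF X\big(v_1^3v_4e^y+v_4^3v_1e^{-y}-v_1^4-v_4^4\big)\,d\mu^n\,dx .
\]
The expression in parentheses equals
\[
-(v_1^3-v_4^3)(v_1-v_4)+v_1v_4(v_1^2-v_4^2)\sinh y+v_1v_4(v_1^2+v_4^2)(\cosh y-1).
\]
This is at most $Cy^2e^{|y|}(v_1^4+v_4^4)$. The bound is clear for $|y|\ge1$. For $|y|\le1$ we apply Young's inequality to the second term and use the sign of the first. By hypothesis, $\|v(t)\|_{L^4}$ is therefore nonincreasing for $\lambda$ large. Thus $z=e^{(a-2\eta/3)\phi}u\le v$ is bounded in $L^4_{x,k}$.

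The jump kernel of $\cJ_X$ from $k_1$ to $k_4$ is $|k_1-k_4|^{-1}$ times an integral of $\one_\cF X\prod\omega_j^\beta$ over part of a plane. After multiplication by $e^{(|a|+\eta)|[\phi]|}$, it is at most $C\jb{k_1}^{8\beta+2}|k_1-k_4|^{-1}$. It vanishes unless $|k_4|\le2\jb{k_1}$. We drop the loss term, integrate along characteristics and use H\"older's inequality. For some $N=N(\beta)$ this gives
\begin{equation}\label{duh}
z(t,x,k)\le1+C\jb k^N\int_0^t\big\|z(t_1,x-(t-t_1)k,\cdot)\big\|_{L^4(B_{2\jb k})}\,dt_1 .
\end{equation}
Let $Y(t,x)=\|z(t,x,\cdot)\|_{L^4(\R^3)}$, which is bounded in $L^4(\T^3)$. By a change of variables,
\[
\big\|Y(t_2,x_1-(t_1-t_2)k')\big\|_{L^4(|k'|\le2\jb k)}\lesssim\big(\jb k+(t_1-t_2)^{-1}\big)^{3/4},
\]
and the right side is integrable in $t_2$. Inserting \eqref{duh} into its own right side therefore yields $z\le1+Ct\jb k^{N'}$ for $t\le1$, with $N'=N'(\beta)$. We shrink $T$ so that $CT\le1$, and use $2\jb k^{N'}\le C_1e^{\eta\phi/3}$.
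\end{proof}

For the rest of the section we assume the hypothesis of Theorem \ref{thm:poly}(1). Either $\alpha>0$ and we take $\eps=\alpha/(\alpha+\gamma)$, or $\alpha=\eps=0$ and $\gamma<2$.

\begin{corollary}\label{cor:linear}
Let $0\le X\le A^2w_2w_3$ and $m\in\R$. There are $C_2$, independent of $A$, and $T>0$ such that, for $0\le t-t'\le T$, the norm of $U(t,t')$ on $\jb k^mL^\infty$ and on $L^1(\jb k^m\,dx\,dk)$ is at most $C_2$.
\end{corollary}

\begin{proof}
After reversing $t$ and $x$, the adjoint of $U$ is a propagator of the same kind. So it suffices to show $U\jb k^m\le C_2\jb k^m$.

If $\alpha=0$, then $|\cJ_X\jb k^m|\le CA^2\jb k^m$ by \eqref{slow} and \eqref{mom2}. Hence $e^{CA^2t}\jb k^m$ is a supersolution.

If $\alpha>0$, take $s=\eps\min(1,\sigma)$. On $\cF$ we have $|[\phi]|\lesssim\phi_1(\ell/\jb{k_1})^2\lesssim1$. By \eqref{mom4}, Lemma \ref{lem:linear} applies for all $a,\eta$. For $R\ge1$,
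\begin{align*}
\jb k^m&\le(R/2)^m+e^{2^{-s}R^s}e^{-\phi}&&\text{if }m\le0,\\
\jb k^m&\le(2R)^m+C_{m,\eta}\,e^{-2^sR^s}e^{(1+\eta)\phi}&&\text{if }m>0 .
\end{align*}
Apply $U$ and evaluate where $\jb k=R$. The constant terms are unchanged. The others become $O(e^{-cR^s})$ if $\eta$ is small.
\end{proof}

\subsection{Stability}
\begin{proposition}\label{prop:stab}
Let $0\le f,\tilde f\le Aw$. Suppose that each of them solves \eqref{KWE} or a truncated equation of level at least $n$. Put
\[
H_n(t)=\iint_{\T^3\times B_n}W\Big(\sqrt{f}-\sqrt{\tilde f}\Big)^2\,dx\,dk .
\]
There are $C,c,T>0$, depending only on $\beta,M,A$, such that
\[
H_n(t)\le Ce^{C\lambda_nt}\big(H_n(0)+n^{-c}\big)\qquad\text{for }t\le T .
\]
\end{proposition}

\begin{proof}
We work on $\T^3\times B_n$, build all operators from $\mu^n$, and leave the $x$ integration implicit. Write
\begin{gather*}
a=\sqrt f,\quad b=\sqrt{\tilde f},\quad h=(a-b)^2,\quad g=f-\tilde f,\quad P=W/w,\\
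X=f_2f_3,\quad\tilde X=\tilde f_2\tilde f_3,\quad\bar X=\tfrac12(X+\tilde X),\quad X'=\tfrac12(X-\tilde X),\quad Z=\Big(\sqrt X-\sqrt{\tilde X}\Big)^2,\\
H=H_n,\qquad E=\int Pg^2,\qquad D=\int_\cF\bar XP_1[g]^2\,d\mu^n .
\end{gather*}
Note that $g^2\lesssim wh$, so $E\lesssim H$, and that $|X'|\le(Z\bar X)^{1/2}$.

\smallskip
\underline{Truncation error.} We have $\cD f=\cC^n[f]+G'+fV'$, where $G'\ge0$ and
\[
G'+w|V'|\lesssim w\rho_n,\qquad\rho_n(k_1)=\sum_{2\le i<j\le4}\int_{\max_l|k_l|>n}w_iw_j\,d\mu_{k_1}.
\]
The same is true of $\tilde f$. By Lemma \ref{lem:dyadic}, the region $\ell_{ij}\ge\sqrt n$ contributes $O(\jb{k_1}^\gamma n^{-(\alpha+q)/2})$ to $\rho_n$. The remaining region contributes $O(\jb{k_1}^\gamma)$, and it is empty unless $\omega_1\ge n^2-2n$. Since $Ww\jb k^\gamma\le\jb k^{-3}$,
\begin{equation}\label{err}
\int_{B_n}Ww\rho_n\lesssim n^{-c}.
\end{equation}

\underline{The terms $\cR$ and $Z$.} We have
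\[
Z':=(a_2a_3a_4-b_2b_3b_4)^2\lesssim h_2w_3w_4+w_2h_3w_4+w_2w_3h_4,\qquad Z\lesssim h_2w_3+w_2h_3 .
\]
Thus \eqref{tri} gives
\begin{equation}\label{Z}
\int_{(\cF_{23}\cup\cF_{24})^c}W_1Z'\,d\mu^n+\int_\cF W_1w_1Z\,d\mu^n\lesssim\lambda_nH .
\end{equation}
Moreover $|f_2f_3f_4-\tilde f_2\tilde f_3\tilde f_4|\lesssim(Z'w_2w_3w_4)^{1/2}$. By Cauchy--Schwarz, \eqref{rem} and \eqref{Z},
\begin{equation}\label{Rdiff}
\int P|g|\,\big|\cR[f]-\cR[\tilde f]\big|\lesssim\lambda_nH .
\end{equation}

\underline{The term $\cV$.} We claim that for every $\eta>0$
\begin{equation}\label{Vdiff}
\int W\sqrt h\,b\,\big|\cV[f]-\cV[\tilde f]\big|\le\eta D+C_\eta\lambda_nH .
\end{equation}
To see this, write
\[
\cV[f]=2\int_{\cF_{13}}f_3(f_4-f_2)+\int_{(\cF_{13}\cup\cF_{14})^c}f_3f_4-2\int_{(\cF_{13}\cup\cF_{23})^c}f_2f_3 .
\]
The difference $\cV[f]-\cV[\tilde f]$ consists of $2\int_{\cF_{13}}\tilde f_3(g_4-g_2)$ and of integrals of terms $O(|g_i|w_j)$. By inspection, each of the latter is taken over a set disjoint from $\cF_{ij}\cup\cF_{1j}$. Since
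\[
\sqrt{h_1}\,b_1|g_i|w_j\lesssim h_1w_iw_j+h_iw_1w_j,
\]
they are handled by \eqref{tri}. For the first term we use
\[
\sqrt{h_1}\,b_1\tilde f_3|g_4-g_2|\le\eta^{-1}h_1w_2\tilde f_3+\eta\,\tilde f_1\tilde f_3\,(g_4-g_2)^2/w_2 .
\]
Multiply by $W_1$, which is at most $W_2$ on $\cF_{13}$, and integrate over $\cF_{13}$. The first part is bounded by \eqref{tri}. After exchanging $1\leftrightarrow2$, the second is at most $2\eta D$. This proves \eqref{Vdiff}.

\smallskip
\underline{Energy estimate.} We have $\cJ_Xf-\cJ_{\tilde X}\tilde f=\cJ_{\bar X}g+\cJ_{X'}(f+\tilde f)$. Testing against $Pg$ gives
\[
-\int_\cF\big(\bar X[g]+X'[f+\tilde f]\big)\big(P_1[g]+g_4[P]\big)\,d\mu^n\le-\tfrac12D+C\lambda_nH .
\]
Here we used Young's inequality, the bound $|[f+\tilde f]|\lesssim w_1$ together with \eqref{Z}, and the estimate $\int_\cF\bar Xg_4^2[P]^2/P_1\lesssim E$, which follows from \eqref{slow} and \eqref{mom4}. The other terms in the equation for $g$ are controlled by \eqref{rem}, \eqref{err}, \eqref{Rdiff} and \eqref{Vdiff}, because $P|g|\tilde f\lesssim W\sqrt h\,b$. We choose $\eta$ small and integrate in time:
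\begin{equation}\label{diss}
\int_0^tD\lesssim H(0)+n^{-c}+\lambda_n\int_0^tH .
\end{equation}

\underline{Hellinger estimate.} Suppose first that $a,b$ are bounded below, so that
\[
\cD h=(1-b/a)\cD f+(1-a/b)\cD\tilde f .
\]
For $y,\tilde y\ge0$ we have $(b_1/a_1)y+(a_1/b_1)\tilde y\ge2\sqrt{y\tilde y}$. Applied to the integrands of $\cR$, this bounds their contribution by $Z'$. Applied to $y=Xf_4$ and $\tilde y=\tilde X\tilde f_4$, it gives
\[
\Big(1-\frac{b_1}{a_1}\Big)X[f]+\Big(1-\frac{a_1}{b_1}\Big)\tilde X[\tilde f]\le\bar X[h]+X'[g]+Za_4b_4 .
\]
Also $(1-b/a)G'\le G'$. Hence $\cD h\le\cJ_{\bar X}h+CS$, where
\[
S=\int_\cF\big(|X'[g]|+Zw_1\big)\,d\mu^n_{k_1}+\int_{(\cF_{23}\cup\cF_{24})^c}Z'\,d\mu^n_{k_1}+h+\sqrt h\,b\,\big|\cV[f]-\cV[\tilde f]\big|+w\rho_n .
\]
With $U$ the propagator for $\bar X$, it follows that
\begin{equation}\label{hduh}
h(t)\le U(t,0)h(0)+C\int_0^tU(t,t')S(t')\,dt' .
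\end{equation}
In general we repeat this computation with $a=\sqrt{f+\vartheta}$ and $b=(\tilde f+\vartheta)^{1/2}$, leaving $X,\tilde X,Z,Z'$ unchanged. This adds $O_n(\sqrt\vartheta)$ to $S$, and \eqref{hduh} follows as $\vartheta\to0$.

Now $W_1|X'[g]|\le W_1w_1Z+\bar XP_1[g]^2$. So \eqref{err}, \eqref{Z} and \eqref{Vdiff} give $\int WS\lesssim\lambda_nH+D+n^{-c}$. By Corollary \ref{cor:linear} and \eqref{diss},
\[
H(t)\lesssim H(0)+n^{-c}+\lambda_n\int_0^tH .
\]
Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:poly}(1)]
Let $0\le f_0\le\rho w$ and $A=2C_2\rho$, where $C_2\ge1$ corresponds to $m=-M$. As long as $f^n\le Aw$, Duhamel's formula for \eqref{split}, Corollary \ref{cor:linear} and \eqref{rem} give $f^n(t)\le(C_2\rho+Ct)w$. By continuity, $f^n\le Aw$ on an interval $[0,T]$ independent of $n$.

Shrink $T$ so that $e^{C\lambda_nT}n^{-c}\to0$. (When $\alpha=0$, this use of a logarithmic loss goes back to Yudovich \cite{Yu}.) Since $Ww\in L^1$, Proposition \ref{prop:stab} shows that $f^n$ is Cauchy in $C([0,T];L^1)$. The limit is a solution by \eqref{total} and dominated convergence. It satisfies \eqref{admissible} by Fatou's lemma.

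Letting $n\to\infty$ in Proposition \ref{prop:stab}, we see that two solutions with the same datum agree for a time that depends only on their bounds. By iteration they agree on $[0,T]$. Continuous dependence follows from the same proposition, by fixing $n$ large and then letting the data converge.
\end{proof}

\section{Ill-posedness for \eqref{KWE} if $M<6\beta+1$}\label{sec:ip}
In this section $4\beta+2<M<6\beta+1$. Thus $\beta>\frac12$, $M>2\beta+3$ and $\alpha=M-6\beta-1<0$. We take $\eps=0$, and all solutions are homogeneous. By \eqref{total} we have $\int w_1w_2w_3\,d\mu<\infty$. Hence, for bounded $\varphi$,
\begin{equation}\label{weak}
\frac d{dt}\int\varphi f\,dk=\int f_1f_2f_3(\varphi_3+\varphi_4-\varphi_1-\varphi_2)\,d\mu=:I[\varphi].
\end{equation}

\subsection{Isotropic data}
\begin{theorem}\label{thm:cascade}
Suppose in addition that $M>3\beta+3$. Then for any $\rho,T>0$, the datum $\rho w$ has no radial solution in $wL^\infty$ on $[0,T]$.
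\end{theorem}

\begin{proof}
The hypotheses imply $\beta>\frac23$ and $M>5$. Let $f$ be such a solution, viewed as a function of $\omega$. We use the symmetrization of \cite{EV}, which was extended to this kernel in \cite{LL}. In \eqref{weak}, apply \eqref{radial} and order $\omega_1,\omega_2,\omega_3$ as $x<y<z$. With $d=y-x$ and $v=(x+y-z)_+$ we find
\[
I[\varphi]=c\iiint_{0<x<y<z}f(x)f(y)f(z)(xyz)^\beta\,\Gamma_\varphi\,dx\,dy\,dz,
\]
where
\begin{align*}
\Gamma_\varphi={}&\sqrt x\,(z+d)^\beta\big(\varphi(z+d)-2\varphi(z)+\varphi(z-d)\big)\\
&+\sqrt x\,\big((z+d)^\beta-(z-d)^\beta\big)\big(\varphi(z)-\varphi(z-d)-\varphi(y)+\varphi(x)\big)\\
&+v^{\beta+1/2}\big(\varphi(v)+\varphi(z)-\varphi(x)-\varphi(y)\big).
\end{align*}
All three terms are nonnegative when $\varphi$ is convex.

Fix a convex $C^2$ function $\chi$ with $\chi(r)=2-r$ for $r\le1$, $\chi(r)=0$ for $r\ge3$, and $\chi''>0$ on $(1,3)$. For $E\ge1$ set
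\[
\varphi_E=E\chi(\omega/E),\qquad\Psi(t,E)=\int(\varphi_E-2E+\omega)f(t)\,dk .
\]
The factor in parentheses lies between $(\omega-2E)_+$ and $\omega\one_{\omega\ge E}$. Therefore
\begin{equation}\label{Psi}
\Psi(t,E)\lesssim E^{(5-M)/2}\lesssim\Psi(0,E).
\end{equation}

\underline{Conservation of energy.} We have $|\varphi_E'|\le1$, and $\varphi_E''$ is $O(1/E)$ and supported in $[E,3E]$. So the second difference in $\Gamma_{\varphi_E}$ is $O(d^2/z)$. Indeed this is clear if $z\le6E$, and otherwise the difference vanishes unless $d\ge z/2$. The second term of $\Gamma_{\varphi_E}$ is $O(\sqrt x\,z^{\beta-1}d^2)$. The third is $O(x^{\beta+3/2})$ and vanishes unless $z\le2y$. Altogether
\[
0\le\Gamma_{\varphi_E}\lesssim\sqrt x\,y^2z^{\beta-1}\one_{z\ge E/2}.
\]
Since $M>2\beta+3$ and $M>3\beta+3$, it follows that
\[
I[\varphi_E]\lesssim\iint_{y<z,\ z\ge E/2}\jb y^{\beta+2-M/2}z^{2\beta-1-M/2}\,dy\,dz\longrightarrow0\qquad(E\to\infty),
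\]
uniformly in time. The mass is conserved by \eqref{weak}. Thus $\Psi(t,E)-\Psi(0,E)-\int_0^tI[\varphi_E]$ equals the change of energy. Letting $E\to\infty$ shows that this change is zero. Hence
\begin{equation}\label{mono}
\Psi(t,E)=\Psi(0,E)+\int_0^tI[\varphi_E]\ge\Psi(0,E).
\end{equation}

\underline{Lower bound for the flux.} By \eqref{Psi}, \eqref{mono} and $f\lesssim w$, there is $K>1$ such that
\[
\int_E^{KE}f(t,\omega)\,d\omega\gtrsim E^{1-M/2}\qquad\text{for all }E\ge1,\ t\le T .
\]
Also $f\gtrsim1$ for $\omega\le1$, because $\partial_tf\ge-Cf$ there. Let $E\ge2$ and $\varphi=\sum_{j=-1}^J\varphi_{2^jE}$, where $J$ is fixed with $2^J\ge K^2$. Then $\varphi''\gtrsim1/E$ on $[E,2K^2E]$. We keep only the first term of $\Gamma_\varphi$ and the region $x\le1$, $E\le y\le KE\le z\le K^2E$. This gives $I[\varphi]\gtrsim E^{3\beta+3-M}$. By \eqref{mono} and \eqref{Psi},
\[
TE^{3\beta+3-M}\lesssim E^{(5-M)/2}.
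\]
Letting $E\to\infty$ forces $M\ge6\beta+1$, a contradiction.
\end{proof}

\subsection{Anisotropic data}
For the remaining exponents we place a thin disc at high frequency, and show that its center is amplified.

\begin{theorem}\label{thm:inflation}
Suppose in addition that $M<2\beta+4$. For all $\rho\in(0,1)$ and $A,T>0$ there is a compactly supported datum $0\le f_0\le4^M\rho w$ with no homogeneous solution on $[0,T]$ satisfying \eqref{admissible}.
\end{theorem}

\subsubsection{Set-up}
The hypothesis reads $\alpha+\gamma<2$. Fix $0<\eta<(2-\alpha-\gamma)/2$ and a unit vector $\mathbf e$. For small $\delta>0$, let $0\le N_0\le\rho$ be a Lipschitz function that equals $\rho$ on $\{|p\cdot\mathbf e-1|\le\delta,\ |p|\le2\}$ and is supported in $\{|p\cdot\mathbf e-1|\le2\delta,\ |p|\le3\}$. For large $R$ put
\[
f_0=\rho\one_{B_1}+R^{-M}N_0(k/R),\qquad\Lambda=R^{-\alpha}.
\]
Suppose that for all $\delta,R$ there is a solution satisfying \eqref{admissible}. We study it for $t\le K/\Lambda\le T$, where $K$ is a large number depending on $\rho$ and $A$. Constants may depend on $\rho,A,K$, but not on $\delta,R$. We write $o(1)$ for quantities that tend to zero, uniformly in time, when first $R\to\infty$ and then $\delta\to0$.

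\subsubsection{A priori bounds}
Let $b=R^{-M}+\jb k^{-M/\eta}$, $y=f/b$ and $\lambda(t)=\|y(t)\|_{L^\infty}$. For $|k|\ge R$ we have $y\le A$. For $|k|\le R$, \eqref{off} gives $\cR[f]+f|\cV[f]|\lesssim\Lambda\lambda b$, while \eqref{slow} and \eqref{mom2} give $|\cJ_{f_2f_3}b|\lesssim\Lambda b$. So on $B_R$
\[
\partial_ty\le\nu(\lambda-y)+C\Lambda\lambda,\qquad0\le\nu=2\int_\cF f_2f_3\,d\mu_{k_1}\lesssim R^\gamma .
\]
With $\bar\lambda=\max(A,\lambda(0))e^{C\Lambda t}$ this implies $(\lambda-\bar\lambda)_+(t)\le C_R\int_0^t(\lambda-\bar\lambda)_+$. Hence $\lambda\le\bar\lambda\lesssim1$, and consequently
\begin{equation}\label{barrier}
f\lesssim R^{-M}\jb{k/R}^{-M}\qquad\text{for }|k|\ge R^\eta/2 .
\end{equation}

Next take $\varphi=\omega\one_{|k|\le R^\eta}$ in \eqref{weak}. The integrand vanishes unless one of $|k_1|,|k_2|,|k_3|$ exceeds $R^\eta/2$. By \eqref{barrier} and \eqref{total}, $|I[\varphi]|\lesssim R^{2\eta+\gamma+3-M}$. The energy inequality then gives
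\begin{equation}\label{highenergy}
\int_{|k|>R^\eta}\omega f(t)\,dk\lesssim R^{5-M}\big(\delta+R^{2\eta+\gamma+\alpha-2}\big).
\end{equation}

\subsubsection{Rescaling}
Let $F(\tau,p)=R^Mf(\tau/\Lambda,Rp)$ for $\tau\le K$. Then $\partial_\tau F=\kappa\,\cC[F]$ with $\kappa=R^{2\beta+3-M}\to0$. Put
\[
r=R^{\eta-1},\qquad N=F\one_{|p|>r},\qquad m(dz)=\kappa|z|^{2\beta}F(z)\one_{|z|\le r}\,dz .
\]
For $R$ large, \eqref{barrier} and \eqref{highenergy} become
\begin{equation}\label{Nbounds}
N\lesssim\jb p^{-M},\qquad\int|p|^2N\,dp\lesssim\delta .
\end{equation}
The mass of $m$ is $\int_{|k|\le R^\eta}|k|^{2\beta}f\,dk$. It is $O(1)$. It is also at least $c_\beta\rho$, because $f\ge\rho/2$ on $B_1$ when $K/\Lambda$ is small.

We sort the monomials of $\cC[F]$ by the number of factors supported in $B_r$. For $|p|>2r$ this gives
\begin{equation}\label{Neq}
\partial_\tau N=\mathcal LN+\int Q_z\,m(dz)+\kappa\,\cC[N],\qquad Q_z=G_z+N\,V_z[N].
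\end{equation}
Here $\mathcal LN=2\kappa\int_{|p_2|,|p_3|\le r}F_2F_3(N_4-N_1)\,d\mu_{p}$, and
\begin{align*}
G_z(p)&=\frac{|p|^{2\beta}}{|p-z|}\Big(\int_{\Pi^+}+\frac12\int_S\Big)(|p'||p''|)^{2\beta}N(p')N(p'')\,dS(p'),\\
V_z[N](p)&=\frac{|p|^{2\beta}}{|p-z|}\Big(\int_{\Pi^+}-\int_{\Pi^-}-\int_S\Big)(|p'||p''|)^{2\beta}N(p')\,dS(p').
\end{align*}
The planes $\Pi^+$ and $\Pi^-$ are orthogonal to $p-z$ and pass through $p$ and $z$ respectively. The sphere $S$ has diameter $[z,p]$. The point $p''$ completes $z,p,p'$ to a rectangle. By the parametrization of rectangles, the measure $|p-z|^{-1}dS(p')\,dp$ can be written in the same form for any ordered pair among $p,p',p''$, with the inner variable on a plane or a sphere.

On bounded sets $|\cC[N]|\lesssim1$ and $\cC[N]\ge-CN$. The operator $\mathcal L$ has a symmetric jump kernel $J\ge0$. Its jumps have length at most $2r$, and its total rate is $O(R^\gamma/\Lambda)$ on bounded sets. Since $r^2R^\gamma/\Lambda\to0$, every compactly supported Lipschitz function $\psi$ independent of $R$ satisfies
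\begin{equation}\label{dir}
\mathfrak D(\psi):=\iint J(p,p')\big(\psi(p)-\psi(p')\big)^2\,dp\,dp'\longrightarrow0\qquad(R\to\infty).
\end{equation}

\subsubsection{Persistence of the disc}
Let $\cA_P=\{1/P\le|p|\le P\}$.

\begin{lemma}\label{lem:disc}
For each fixed $P>1$, we have $\int_{\cA_P}(N-N_0)^2\,dp=\delta\,o(1)$.
\end{lemma}

\begin{proof}
We first show that $\|Q_z\|_{L^1(\cA_P)}=\delta\,o(1)$, uniformly for $|z|\le r$. Take $P'\gg P$. We distinguish three regions and use \eqref{Nbounds} in each.

Suppose that $p'$ or $p''$ has length less than $1/P'$. The other two points lie in $\cA_{2P}$, and at least one of them carries a factor $N$. We fix that point and integrate in the small one. The contribution is at most $C_P\,\delta/P'^2$.

Suppose that $p'$ or $p''$ has length more than $P'$, so that $|p'|\approx|p''|$. Fixing $p$, we bound the terms $N(p)N(p')$ by $C_P\,\delta P'^{\,4\beta+2-M}$. Fixing $p'$, we bound the terms $N(p')N(p'')$ by $C_P\int_{|p'|>P'/2}N\le C_P\,\delta/P'^2$.

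In the remaining region all three points lie in $\cA_{P'}$. Let $v=(N\one_{\cA_{P'}})(z+\cdot)$, and let constants depend on $P'$. We must estimate $\int v\,T_jv$ for $j=0,1$, where $T_jv(p)$ is $|p|^{-1}$ times the integral of $v$ over the plane $\{\xi:\xi\cdot p=j|p|^2\}$. Expanding the square in polar coordinates gives
\[
\int_{B_{2P'}}|T_0v|^2\lesssim\iint\frac{v(\xi)v(\xi')}{|\xi\times\xi'|}\,d\xi\,d\xi',\qquad
\int|T_1v|^2\lesssim\iint\frac{v(\xi)v(\xi')}{|\xi-\xi'|}\,d\xi\,d\xi' .
\]
On the support of $v$, both denominators are $\gtrsim\operatorname{dist}(\xi',\R\xi)$. We split according to whether this distance exceeds $\sqrt\delta$, and use $v\lesssim1$ and $\int v\lesssim\delta$. Both integrals are then $O(\delta^{3/2})$, so $\int v\,T_jv\lesssim\delta^{5/4}$. Since $P'$ is arbitrary, the claim on $Q_z$ follows.

Now let $g=N-N_0$. Let $\zeta\ge0$ be a Lipschitz cutoff equal to $1$ on $\cA_P$ and supported in $\cA_{2P}$. With primes denoting values at $p'$, the boundedness of $g$ and Young's inequality give
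\begin{align*}
(\zeta^2g-\zeta'^2g')(N-N')&\ge\tfrac12(\zeta^2+\zeta'^2)(N-N')^2\\
&\qquad-C(\zeta+\zeta')|N-N'|\big(|N_0-N_0'|+|\zeta-\zeta'|\big)\\
&\ge-C\big(|N_0-N_0'|^2+|\zeta-\zeta'|^2\big).
\end{align*}
Testing \eqref{Neq} against $\zeta^2g$, we obtain
\[
\frac d{d\tau}\int\zeta^2g^2\le C\Big(\mathfrak D(N_0)+\mathfrak D(\zeta)+\sup_z\|Q_z\|_{L^1(\cA_{2P})}+\kappa\Big)=\delta\,o(1).\qedhere
\]
\end{proof}

\subsubsection{Growth at the center}
\begin{proof}[Proof of Theorem \ref{thm:inflation}]
Let $\psi\ge0$ be Lipschitz and supported in $|p-\mathbf e|\le\delta/10$, with $\int\psi^2=1$ and $\psi^2\lesssim\delta^{-3}$. Let $p\in\operatorname{supp}\psi$ and $|z|\le r\le\delta/10$. Then $N_0=\rho$ on the unit disc of $\Pi^+$ centered at $p$. The support of $N_0$ misses $\Pi^-$, and it meets $S$ in a set of area $O(\delta)$. Hence $V_z[N_0](p)\ge c_\beta\rho$ for small $\delta$.

Next consider $\int\psi^2V_z[N-N_0]\,dp$. By \eqref{Nbounds}, the points $p'\notin\cA_P$ contribute $O(P^{-2}+P^{4\beta+2-M})$. We fix $P$ so that this is at most $c_\beta\rho/4$. For $p'\in\cA_P$, the measure $\psi^2(p)|p-z|^{-1}dS(p')\,dp$ has mass $O(1)$. Its marginal in $p'$ has density $O(1/\delta)$, because the integral of $\psi^2$ over any plane or sphere is $O(1/\delta)$. By Cauchy--Schwarz and Lemma \ref{lem:disc}, this part is $o(1)$. Therefore
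\[
\int\psi^2V_z[N]\,dp\ge c_\beta\rho/2
\]
for $\delta$ small and $R$ large.

On the support of $\psi$, the function $N$ is bounded below by a positive constant depending on $R$. By the symmetry of $J$ and the inequality $\psi^2N'/N+\psi'^2N/N'\ge2\psi\psi'$, we have $\int\psi^2\mathcal LN/N\ge-\mathfrak D(\psi)$. As $G_z\ge0$, \eqref{Neq} and \eqref{dir} give
\[
\frac d{d\tau}\int\psi^2\log N\,dp\ge c_\beta^2\rho^2/2-o(1)\ge c_\beta^2\rho^2/4 .
\]
Initially the integral equals $\log\rho$. At $\tau=K$ it is at most $\log(2^MA)$. Since $c_\beta$ depends only on $\beta$, this is a contradiction if $K$ was chosen large enough.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:poly}(2)]
If the equation were well-posed, uniqueness would force homogeneous data to have homogeneous solutions, and radial homogeneous data to have radial ones. For $M<2\beta+4$ this contradicts Theorem \ref{thm:inflation}. Otherwise $2M>(2\beta+4)+(4\beta+2)$, that is, $M>3\beta+3$, and Theorem \ref{thm:cascade} applies.
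\end{proof}

\section{Well-posedness in exponentially weighted spaces}\label{sec:expwp}
Let $\phi=\jb k^s$ and $0\le f_0\le\rho e^{-a\phi}$. Fix any $M$ with $\alpha>0$, and take $\eps=0$.

\subsection{Both equations for $s\ge\gamma$}
We use a time-dependent weight, as in Ukai \cite{Uk}. Let $m(t)=we^{-(a/2-\lambda t)\phi}$ for $\lambda t\le a/4$. On the resonant manifold $\phi_1\le\phi_3+\phi_4$. By \eqref{total}, each of the four terms of $\cC$, evaluated at $m$, is $O(\jb k^{\gamma_+}m)=O(\phi m)$. Moreover $\int_0^t\phi m\,dt'\le m(t)/\lambda$.

For $\lambda$ large, the Duhamel map of either equation is therefore a contraction on a ball for the norm $\sup|f|/m$. Nonnegativity follows as for the truncated equation. The same estimate, with a smaller $a$ and on successive short intervals, gives uniqueness in $\cE_s$.

\subsection{The full equation for $s<\gamma$, $s\le\sigma$}
Here $s<2$, since $\gamma+\sigma=4$. By Section \ref{sec:wp}, the solution in $wL^\infty$ is unique and is the limit of the $f^n$. It remains to bound $f^n$ uniformly in an exponential norm.

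Let $\phi_*=\max_j\phi_j$. We claim that there is $c=c(s)>0$ such that each monomial $f_if_jf_l$ in $\cR[f]+f\cV[f]$ satisfies
\begin{equation}\label{gain}
\phi_i+\phi_j+\phi_l\ge\phi_1+c\phi_*
\end{equation}
on its domain of integration. For $f_1f_3f_4$ this follows from $\Omega=0$. For $f_1f_2f_3$ it holds because $\ell^s\gtrsim\phi_*$ on $\cF^c$. For $f_2f_3f_4$ we may assume $\omega_3\le\omega_4$. Concavity then gives $\phi_1\le\phi_4+\frac s2\phi_3$, so the sum is at least $\phi_1+(1-\frac s2)\ell^s$.

Choose $\eta>0$ so small that $b=a-\eta$ satisfies $b(1+c/2)\ge a$ and $b>\frac s2(a+\eta)$. Suppose that $f^n\le Ae^{-b\phi}$ on $[0,t]$. By \eqref{gain},
\[
\cR[f^n]+f^n|\cV[f^n]|\lesssim e^{-a\phi}.
\]
On $\cF$ we have $|[\phi]|\le\frac s2\ell^s$. So $X=f_2^nf_3^n$ satisfies $X^\sharp\lesssim w_2w_3$. By \eqref{slow} and Lemma \ref{lem:dyadic}, used with $M$ large,
\[
\int_\cF X^\sharp[\phi]^2\,d\mu_{k_1}\lesssim\jb{k_1}^{2s-4+\gamma}=\jb{k_1}^{2s-\sigma}\le\phi_1 .
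\]
Lemma \ref{lem:linear} and Duhamel's formula now give $f^n(t)\le(C_1\rho+Ct)e^{-b\phi}$ for small $t$. With $A=2C_1\rho$ the bootstrap closes on an interval independent of $n$. This proves the positive statements of Theorem \ref{thm:exp}.

\section{Ill-posedness in exponentially weighted spaces}\label{sec:expip}

\subsection{The gain-only equation for $s<\gamma$}
Let $f$ be a solution with datum $\rho e^{-\jb k^s}$, $\rho>0$. Then $f\ge f_0$. For $R$ large and $1\le j\le R^2/2$, let $y_j(t)$ be the essential infimum of $f(t)$ over $\T^3\times\{|\omega-R^2|\le j\}$. We keep only the monomial $f_2f_3f_4$ and the region $\omega_2,\omega_3\in[1,2]$. By \eqref{radial},
\[
y_j(t)\ge cR^\gamma\int_0^ty_{j+1}(t')\,dt' .
\]
Iterating $n=\lfloor R^s/4\rfloor$ times, we find
\[
y_1(t)\ge\frac{(ctR^\gamma)^n}{n!}e^{-CR^s}\ge(ctR^{\gamma-s})^ne^{-CR^s}.
\]
For each $t>0$ the right side tends to infinity with $R$. So $f(t)$ is not even bounded, which completes the proof of Theorem \ref{thm:exp}(2).

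\subsection{The full equation for $s>\sigma$}
Since $s\le2$, we have $\beta>\frac34$. We prove a lower bound on the tail of every nonzero solution.

\begin{theorem}\label{thm:tail}
Let $\frac34<\beta<\frac54$ and $M>6\beta+1$. Let $f$ be a homogeneous solution in $wL^\infty$ on $[0,T]$ with $f_0\not\equiv0$. Then there is $C$ such that
\[
R^{-3}\int_{R\le|k|\le2R}\log\frac1{f(T,k)}\,dk\le CR^{5-4\beta}\qquad\text{for all }R\ge1 .
\]
\end{theorem}

We first spread positivity, in the manner of Pulvirenti and Wennberg \cite{PuWe}.

\begin{lemma}\label{lem:pos}
For every bounded set $E$ and every $t_0\in(0,T)$ we have $f\gtrsim|k|^{2\beta}$ on $[t_0,T]\times E$.
\end{lemma}

\begin{proof}
Call a bounded set $E$ good if the conclusion holds for all $t_0$. On bounded sets
\[
\partial_tf\ge\int f_2f_3f_4\,d\mu_{k_1}-Cf .
\]
So some set of positive measure is good. Moreover, if $E$ is good, then so is any bounded set on which
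\[
\Theta_E(k_1)=\int_{E^3}(|k_2||k_3||k_4|)^{4\beta}\,\delta(\Sigma)\delta(\Omega)\,dk_2\,dk_3\,dk_4
\]
has a positive lower bound.

In the variables $k_j-k_1$, the measure $\delta(\Sigma)\delta(\Omega)$ is independent of $k_1$ and homogeneous under dilations. Its restrictions to bounded sets are finite and have absolutely continuous marginals. Hence $\Theta_E$ is continuous, and it is positive at density points of $E$. Thus some ball $E=B(z,r)$ is good. By considering squares with diagonal $[z,k_1]$, we see that $\Theta_E>0$ on $B(z,\sqrt2r)$. So $B(z,\frac54r)$ is good, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We estimate a weighted average of $\log f$, an idea due to Nash \cite{Na}. Take $\eps=0$ and fix $b\in(2\beta-1,\frac32)$. For $0<\vartheta\le1$ put
\begin{gather*}
F=f+\vartheta,\qquad u=\log\frac{A+1}F\ge0,\qquad\psi^2=\jb k^{-2b}\jb{k/R}^{-20},\\
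Z=\int\psi^2\,dk\approx R^{3-2b},\qquad Y(t)=\frac1Z\int\psi^2u\,dk .
\end{gather*}
Constants will not depend on $R$ or $\vartheta$. Let $X=f_2f_3$. By \eqref{split} and \eqref{rem}, $\partial_tF\ge\cJ_XF-CF$. Symmetrization gives
\[
\int\psi^2\frac{\cJ_XF}F\,dk=\int_\cF X\Big\{\Big(\psi_1\sqrt{F_4/F_1}-\psi_4\sqrt{F_1/F_4}\Big)^2-[\psi]^2\Big\}\,d\mu .
\]
Since $4\sinh^2(y/2)\ge y^2$, the first square is at least $\psi_1\psi_4[u+\log\psi]^2$. Using \eqref{slow} and \eqref{mom4} we obtain
\begin{equation}\label{Yprime}
Y'\le C-\frac cZ\int_\cF X\psi_1^2[u]^2\,d\mu .
\end{equation}

From now on $t\in[T/2,T]$. Let $S_j=\{j\le\omega<j+1\}$, and let $\bar u_j$ be the mean of $u$ over $S_j$. For $j\ge100$ consider the set
\[
\{k_1\in S_j,\ k_4\in S_{j+1},\ 1\le\omega_3\le2\}\subset\cF .
\]
On it $1\le\omega_2\le4$, so $X\gtrsim1$ by Lemma \ref{lem:pos}. The restriction of $\mu$ to this set is rotation invariant. By \eqref{radial}, its density in $(\omega_1,\omega_3,\omega_4)$ is comparable to $j^{2\beta}$. It is therefore comparable to $j^{2\beta}$ times a probability measure whose marginals in $k_1$ and $k_4$ are uniform on $S_j$ and $S_{j+1}$. Jensen's inequality gives
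\[
\int_\cF X\psi_1^2[u]^2\,d\mu\gtrsim Q:=\sum_{j\ge100}j^{2\beta-b}(1+j/R^2)^{-10}(\bar u_{j+1}-\bar u_j)^2 .
\]

By Lemma \ref{lem:pos}, $\bar u_j\lesssim1$ for $j\le100$. Also $Z^{-1}\int_{\omega\ge j}\psi^2\lesssim(1+j/R^2)^{-8}$. Telescoping and then applying Cauchy--Schwarz, we get
\[
Y\lesssim1+\sum_{j\ge100}(1+j/R^2)^{-8}|\bar u_{j+1}-\bar u_j|
\lesssim1+Q^{1/2}\Big(\sum_{j\ge1}j^{b-2\beta}(1+j/R^2)^{-6}\Big)^{1/2}.
\]
As $b-2\beta>-1$, the last sum is $O(R^{2b-4\beta+2})=O(R^\sigma/Z)$. So \eqref{Yprime} becomes
\[
Y'\le C-cR^{-\sigma}Y^2\qquad\text{on }[T/2,T].
\]
This Riccati inequality implies $Y(T)\lesssim R^\sigma$, whatever the value of $Y(T/2)$. Finally, $\psi^2/Z\approx R^{-3}$ for $R\le|k|\le2R$, and we let $\vartheta\to0$.
\end{proof}

\subsection{Conclusion}
Suppose that $f_0\not\equiv0$ has a homogeneous solution with $f\le Ae^{-a\jb k^s}$. Theorem \ref{thm:tail} gives $aR^s-\log A\lesssim R^{5-4\beta}$ for all $R\ge1$, so $s\le5-4\beta$. Under well-posedness, homogeneous data have homogeneous solutions. This completes the proof of Theorem \ref{thm:exp}. \qed

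\end{document}
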